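# The smallest complete set of representations of rectangle placements

Claude

*Autonomous unpublished manuscript*

**Abstract.** A representation of a placement of $n$ non-overlapping rectangles specifies, for each pair, one relation (west, east, north or south) that the pair satisfies. A set of representations is complete if it represents every placement. Silvanus and Vygen showed that the minimum size of a complete set lies between roughly $n!\,6.83^n$ and $n!\,11.09^n$. We prove that it equals $n!\,B_n=\Theta(n!\,8^n/n^4)$, where $B_n$ is the Baxter number. We also prove that the minimum complete set is unique. It consists of the sequence pairs that avoid the boxed patterns $2143$ and $3412$.

## 1. Introduction

### The problem

A *placement* is a family of rectangles $[x_i^-,x_i^+]\times[y_i^-,y_i^+]$, $i\in[n]$, with positive side lengths and pairwise disjoint interiors. We let $x$ increase to the east and $y$ increase to the **south**. Thus $i$ is *west* of $j$ if $x_i^+\le x_j^-$, and $i$ is *north* of $j$ if $y_i^+\le y_j^-$. East and south are the converse relations. "Northwest" means both north and west, and similarly for "southwest".

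A *representation* is a map $r$ from ordered pairs of distinct elements of $[n]$ to $\{\mathsf W,\mathsf E,\mathsf N,\mathsf S\}$. It *represents* a placement if $i$ has the relation $r(i,j)$ to $j$ for all $i\neq j$. A set of representations is *complete* if every placement of $n$ rectangles is represented by one of its members. Let $CR_n$ be the minimum size of a complete set.

Fixing a representation turns the non-overlap condition into linear inequalities. Exact algorithms for placement problems in chip design therefore enumerate a complete set, and its size governs their running time [SV].

The classical complete set comes from *sequence pairs*. A sequence pair $\sigma=(\pi,\rho)$ is a pair of linear orders on $[n]$. We identify it with the representation $r_\sigma$ given by this table.

| $r_\sigma(i,j)$ | $i<_\rho j$ | $j<_\rho i$ |
|---|---|---|
| $i<_\pi j$ | $\mathsf W$ | $\mathsf S$ |
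| $j<_\pi i$ | $\mathsf N$ | $\mathsf E$ |

### Previous results

Jerrum [J] and Murata, Fujiyoshi, Nakatake and Kajitani [MFNK] proved that the $(n!)^2$ sequence pairs form a complete set. The floorplan count of Shen and Chu [SC] gives $CR_n=O(n!\,32^n/n^{4.5})$. The best known bounds are due to Silvanus and Vygen [SV] (see [Ba] for a recent account):

$$
CR_n=\Omega\!\left(\frac{n!}{n^4}\,(4+2\sqrt2)^n\right),\qquad
CR_n=O\!\left(\frac{n!}{n^6}\Big(\frac{11+5\sqrt5}{2}\Big)^n\right).
$$

On the basis of computations for small $n$, Silvanus [S] conjectured that minimum complete sets are generated by a pattern-avoiding family counted by the Baxter numbers [CGHK]

$$
B_n=\binom{n+1}{1}^{-1}\binom{n+1}{2}^{-1}\sum_{k=1}^n\binom{n+1}{k-1}\binom{n+1}{k}\binom{n+1}{k+1}=\Theta(8^n/n^4).
$$

This sequence begins $1,2,6,22,92,422$.

### New results

The *permutation of* $\sigma=(\pi,\rho)$ is obtained by listing the elements in the order $\pi$ and replacing each by its rank in $\rho$. An occurrence of a pattern in a permutation is *boxed* [AKV] if its bounding rectangle in the plot of the permutation contains no other point. Let $\mathcal T_n$ be the set of sequence pairs whose permutation has no boxed $2143$ and no boxed $3412$.

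**Theorem.** For every $n\ge1$:

- **(a)** $CR_n=n!\,B_n$.
- **(b)** $\mathcal T_n$ is complete and has exactly $n!\,B_n$ elements.
- **(c)** $\mathcal T_n$ is the only complete set of representations of this size.

Part (a) improves both known bounds by exponential factors and confirms the value predicted by Silvanus. We do not use his description of the conjectured family. By (c), any family that generates a minimum complete set must coincide with ours. Parts (a) and (c) concern arbitrary representations, not only sequence pairs. Two consequences are given in Section 6.

### Method

We follow the idea of Reading [R], which builds on Law and Reading [LR]. One maps permutations onto rectangulations, analyses the exchanges of entries that stay inside a fibre, and selects one permutation from each fibre by pattern avoidance. We use the map onto diagonal rectangulations from [R, §3].

The choice of representative is the difficulty. Consider the pinwheel

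$$[0,2]\times[0,1],\qquad [2,3]\times[0,2],\qquad [1,3]\times[2,3],\qquad [0,1]\times[1,3].$$

It has only one representation, a sequence pair with permutation $2413$. Its mirror image forces $3142$. So neither the minimal elements of the fibres (the twisted Baxter permutations) nor the Baxter permutations give a complete set. The two boxed patterns select a different representative from each fibre, and we show that this choice is complete.

The proof of the Theorem uses two published facts. A *diagonal tiling* is a tiling of the $n\times n$ board by $n$ rectangles, each of which is a union of unit cells and contains exactly one cell of the northwest–southeast diagonal. These are the diagonal rectangulations of [LR, R], drawn with equally spaced diagonal points.

**Fact A** ([J], [MFNK]; a short proof is in [SV]). Every placement is represented by some sequence pair.

**Fact B** ([ABP], [LR]; see [R, §§3, 5]). There are exactly $B_n$ diagonal tilings. Hence there are $n!\,B_n$ diagonal tilings with rectangles labelled by $[n]$.

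## 2. Preliminaries

We write $[i,j]_\rho=\{k: i\le_\rho k\le_\rho j\}$ and call such a set a $\rho$-interval. The restriction of $\pi$ to a set $I$ is written $\pi|I$.

**Symmetries.** We use three symmetries of the plane.

- The *mirror* exchanges north and south. It sends $(\pi,\rho)$ to $(\rho,\pi)$.
- The *transpose* exchanges $x$ and $y$. It reverses $\pi$ and keeps $\rho$.
- The *half-turn* reverses both orders.

The first lemma says that the two orders can be chosen independently. It is essentially in [SV].

**Lemma 1.** The pair $(\pi,\rho)$ represents a placement $P$ if and only if both of the following hold in $P$:

1. whenever $i<_\pi j$, the rectangle $i$ is west or south of $j$;
2. whenever $i<_\rho j$, the rectangle $i$ is west or north of $j$.

*Proof.* Necessity is clear from the table. Conversely, let $i<_\pi j$, so that $i$ is west or south of $j$. If $i<_\rho j$, then $i$ is also west or north of $j$, hence west of $j$. If $j<_\rho i$, then $i$ is also east or south of $j$, hence south of $j$. ∎

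### Boxes

Let $\sigma=(\pi,\rho)$ be a pair of linear orders on a finite set. A *box* of $\sigma$ is a quadruple $(a,b,c,d)$ of distinct elements with

$$[a,d]_\pi\cap[b,c]_\rho=\{a,b,c,d\}.$$

Equivalently, in the restriction of $\pi$ to $[b,c]_\rho$, the elements $b$ and $c$ are adjacent, with $a$ immediately before them and $d$ immediately after them. In particular, $b$ and $c$ determine the box. Its *height* is $|[b,c]_\rho|$.

A box is *bad* if either

- $b<_\pi c$ and $a<_\rho d$, or
- $c<_\pi b$ and $d<_\rho a$.

These two cases are the boxed occurrences of $2143$ and $3412$. So $\mathcal T_n$ is the set of sequence pairs without a bad box. Reversing exactly one of the two comparisons ($b,c$ in $\pi$, or $a,d$ in $\rho$) changes whether a box is bad.

Suppose that $\sigma$ represents $P$. Call a box $(a,b,c,d)$ an *NW box* if $b$ is northwest of $c$ in $P$, and an *SW box* if $a$ is southwest of $d$ in $P$. The mirror sends the box $(a,b,c,d)$ to $(b,a,d,c)$ and exchanges these two types. The transpose sends it to $(d,b,c,a)$ and preserves each type. Both preserve badness.

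The inequality in the next proof is the one used for "bad quartets" in [SV].

**Lemma 2.** If $\sigma$ represents $P$, then every bad box is an NW box or an SW box.

*Proof.* By transposing, assume $b<_\pi c$ and $a<_\rho d$. Then $b$ is west of $c$, $a$ is west of $d$, $b$ is north of $a$, and $d$ is north of $c$. If $b$ is not north of $c$ and $d$ is not north of $a$, then

$$y_b^+>y_c^-\ge y_d^+>y_a^-\ge y_b^+,$$

which is impossible. ∎

### Tight placements

An *east neighbour* of $i$ is a rectangle $k$ whose west side meets the east side of $i$ in a segment of positive length. In that case "west" is the only relation of $i$ to $k$. Neighbours in the other directions are defined in the same way.

A placement is *tight* if, for every rectangle $i$ and each of the four directions, $i$ has a neighbour in that direction whenever some rectangle lies in that direction from $i$. Every tiling of a rectangle is tight.

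**Lemma 3.** For every placement $P$ there is a tight placement $P^+$ such that every representation of $P^+$ represents $P$.

*Proof.* Fix a rectangle containing $P$. Consider the placements inside it in which each rectangle contains the corresponding rectangle of $P$. They form a compact set, so one of them, $P^+$, has maximum total area.

A side that is not on the outer boundary and has no neighbour could be pushed outward. Hence $P^+$ is tight. Every relation that holds in $P^+$ also holds in $P$. ∎

**Lemma 4.** Let $(\pi,\rho)$ represent a tight placement in which $b$ is northwest of $c$. Let $e$ and $s$ be an east and a south neighbour of $b$. Let $w$ and $t$ be a west and a north neighbour of $c$. Then $e,s,w,t$ all lie strictly between $b$ and $c$ in $\rho$, and

$$s<_\pi b<_\pi e,\qquad w<_\pi c<_\pi t.$$

*Proof.* The four neighbours exist by tightness. The only relation of $b$ to $e$ is "west". Hence $b<_\pi e$, $b<_\rho e$, and $e\ne c$.

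The rectangle $c$ is not west of $e$, because $x_e^-=x_b^+\le x_c^-$. It is not north of $e$, because then $b$ would be north of $e$. So $e<_\rho c$ by Lemma 1.

The transpose gives the claims about $s$. The half-turn then gives those about $w$ and $t$. ∎

## 3. Diagonal tilings and the lower bound

The cell in column $p$ and row $q$ is denoted $(p,q)$.

**Lemma 5.** A representation $r$ represents at most one labelled diagonal tiling. If it represents one, then $i$ precedes $j$ along the diagonal if and only if $r(i,j)\in\{\mathsf W,\mathsf N\}$.

*Proof.* If the diagonal cell of $i$ precedes that of $j$, then $i$ is neither east nor south of $j$, and $j$ is neither west nor north of $i$. This proves the second statement.

Suppose that $r$ represents two different labelled diagonal tilings $D$ and $D'$. Their labels occur in the same order along the diagonal, so we may assume that rectangle $i$ contains $(i,i)$ in both. Some cell $(p,q)$ belongs to $i$ in $D$ and to $j\ne i$ in $D'$. Exchanging $D$ and $D'$ if necessary, assume $i<j$.

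Since each rectangle contains only one diagonal cell, both $i$ and $j$ lie weakly between $p$ and $q$. By transposing, assume $p\le i<j\le q$.

In $D$, rectangle $i$ meets row $j$, so $i$ is not north of $j$. In $D'$, rectangle $j$ meets column $i$, so $i$ is not west of $j$. This contradicts $r(i,j)\in\{\mathsf W,\mathsf N\}$. ∎

Lemma 5 and Fact B give

$$CR_n\ge n!\,B_n.\tag{1}$$

We next write the map from permutations to diagonal rectangulations in explicit form. Given $\sigma=(\pi,\rho)$, label the columns of the board from west to east, and its rows from north to south, by the elements of $[n]$ in the order $\rho$. For each $i$, define:

- $C_i(\sigma)$, the largest $\rho$-interval containing $i$ whose other elements $k$ all have $r_\sigma(i,k)\in\{\mathsf N,\mathsf S\}$;
- $R_i(\sigma)$, the largest $\rho$-interval containing $i$ whose other elements $k$ all have $r_\sigma(i,k)\in\{\mathsf W,\mathsf E\}$.

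Equivalently,

$$
\begin{aligned}
p\in C_i&\iff i\text{ is $\pi$-first in }[p,i]_\rho\ \text{ or $\pi$-last in }[i,p]_\rho,\\
q\in R_i&\iff i\text{ is $\pi$-first in }[i,q]_\rho\ \text{ or $\pi$-last in }[q,i]_\rho.
\end{aligned}\tag{2}
$$

Let $\Delta(\sigma)$ be the family in which rectangle $i$ consists of the cells in $C_i\times R_i$.

**Lemma 6.** $\Delta(\sigma)$ is a labelled diagonal tiling, and $\sigma$ represents it. If $p\le_\rho q$, then the cell $(p,q)$ belongs to the $\pi$-first element of $[p,q]_\rho$, and the cell $(q,p)$ belongs to the $\pi$-last element.

*Proof.* We have $C_i\cap R_i=\{i\}$. So if $(p,q)\in C_i\times R_i$, then $i$ lies weakly between $p$ and $q$ in $\rho$. By (2), each cell therefore belongs to the stated rectangle and to no other. Hence $\Delta(\sigma)$ is a diagonal tiling.

Let $r_\sigma(i,j)=\mathsf W$. Then $j\notin C_i$ and $i\notin C_j$. An element $p\in C_i\cap C_j$ would satisfy $i<_\rho p<_\rho j$, and hence $j<_\pi p<_\pi i$. This contradicts $i<_\pi j$. Thus $C_i$ lies entirely before $C_j$, and $i$ is west of $j$. The transpose gives the case $r_\sigma(i,j)=\mathsf N$. ∎

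In particular, $\Delta(\pi,\rho)=\Delta(\pi',\rho')$ if and only if $\rho=\rho'$ and every $\rho$-interval has the same first element and the same last element under $\pi$ as under $\pi'$.

**Lemma 7.** Let $(\pi,\rho)$ and $(\pi',\rho)$ be pairs of linear orders on a finite set, neither with a bad box. Suppose that every $\rho$-interval has the same first element and the same last element under $\pi$ as under $\pi'$. Then $\pi=\pi'$.

*Proof.* Otherwise take a minimal interval $I=[b,c]_\rho$ with $\pi|I\ne\pi'|I$. These restrictions disagree only on the pair $\{b,c\}$, so they differ by exchanging the adjacent elements $b$ and $c$.

The restrictions have the same first element and the same last element. Hence the pair has an immediate predecessor $a$ and an immediate successor $d$. Now $(a,b,c,d)$ is a box of both $(\pi,\rho)$ and $(\pi',\rho)$, and it is bad in one of them. ∎

Thus $\Delta$ is injective on $\mathcal T_n$, and Fact B gives

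$$|\mathcal T_n|\le n!\,B_n.\tag{3}$$

## 4. Completeness

We remove bad NW boxes by changing $\pi$, and bad SW boxes by changing $\rho$. Either operation can create new bad boxes. The next lemma shows that, in a tight placement, the new ones have the same type as the box removed and are larger.

**Lemma 8 (exchange lemma).** Let $\sigma=(\pi,\rho)$ represent a tight placement $P$, and let $Q=(a,b,c,d)$ be a bad NW box. There is an order $\pi'$ such that:

1. $\sigma'=(\pi',\rho)$ represents $P$;
2. $Q$ is a box of $\sigma'$ that is not bad;
3. every bad box of $\sigma'$ that is not a bad box of $\sigma$ is an NW box of greater height than $Q$.

*Proof.* Let $J$ be the set of elements strictly between $a$ and $d$ in $\pi$. Since $Q$ is a box, $J$ is the disjoint union of

$$L=\{u\in J:u\le_\rho b\}\quad\text{and}\quad H=\{v\in J: v\ge_\rho c\},$$

with $b\in L$ and $c\in H$.

*Claim: every $u\in L$ is northwest of every $v\in H$.*

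Take the neighbours $e,s,w,t$ from Lemma 4. They lie strictly between $b$ and $c$ in $\rho$, so none of them is in $J$. By Lemma 4, $s$ and $w$ therefore precede all of $J$ in $\pi$, while $e$ and $t$ follow all of $J$.

Since $\sigma$ represents $P$, it follows that $u$ is west of $e$ and north of $s$, and that $v$ is east of $w$ and south of $t$. Hence

$$
\begin{aligned}
x_u^+\le x_e^-=x_b^+&\le x_c^-=x_w^+\le x_v^-,\\
y_u^+\le y_s^-=y_b^+&\le y_c^-=y_t^+\le y_v^-.
\end{aligned}
$$

This proves the claim.

Obtain $\pi'$ from $\pi$ by rearranging $J$ as follows. Keep the internal orders of $L$ and of $H$. Put all of $H$ before all of $L$ if $b<_\pi c$, and put all of $L$ before all of $H$ otherwise.

By the claim, either order of a pair in $L\times H$ satisfies condition 1 of Lemma 1. This proves assertion 1. The quadruple $Q$ is still a box, and the order of $b$ and $c$ has been reversed. This proves assertion 2.

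For assertion 3, let $Q'=(a',b',c',d')$ be a bad box of $\sigma'$ that is not a bad box of $\sigma$. Put $I=[b',c']_\rho$. Then $\pi|I\neq\pi'|I$, so $I$ meets both $L$ and $H$. Hence $I\supseteq[b,c]_\rho$. Equality would give $Q'=Q$, contrary to assertion 2. So $Q'$ has greater height than $Q$.

The elements $a$ and $d$ lie in $I$ and differ from $b'$ and $c'$. Written as words, $\pi|I$ and $\pi'|I$ both have the form

$$\alpha\ \ a\ \ (\text{an ordering of }J\cap I)\ \ d\ \ \beta,$$

with the same words $\alpha$ and $\beta$. Since $b'$ and $c'$ are adjacent in $\pi'|I$, they are both in $\alpha$, both in $\beta$, or both in $J$.

In the first two cases, all of $Q'$ lies in the common prefix $\alpha a$ or in the common suffix $d\beta$. Then $Q'$ is a bad box of $\sigma$, which was excluded. So $b',c'\in J$. This means $b'\in L$ and $c'\in H$, and the claim shows that $Q'$ is an NW box. ∎

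**Proof of parts (a) and (b) of the Theorem.** We show that every placement $P$ is represented by a member of $\mathcal T_n$. By Lemma 3 we may assume that $P$ is tight. By Fact A, some sequence pair represents $P$.

Any sequence of applications of Lemma 8 is finite. Indeed, let $m_h$ be the number of bad boxes of height $h$. Each application strictly decreases $(m_4,m_5,\dots,m_n)$ in lexicographic order. By symmetry, the same holds for the mirror image of Lemma 8, which removes a bad SW box by changing $\rho$.

*Phase 1.* Apply the mirror image of Lemma 8 until no bad SW box remains. By Lemma 2, every bad box is now an NW box.

*Phase 2.* While a bad box exists, apply Lemma 8 to it. By assertion 3, every bad box is still an NW box after each step, so the next step is always possible. The process therefore ends with no bad box.

The resulting sequence pair lies in $\mathcal T_n$ and represents $P$. So $\mathcal T_n$ is complete. Together with (1) and (3), this gives

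$$n!\,B_n\le CR_n\le|\mathcal T_n|\le n!\,B_n.\qquad∎$$

## 5. Uniqueness

We need one more property of tight placements.

**Lemma 9.** If $(\pi,\rho)$ and $(\pi',\rho)$ represent the same tight placement, then $\Delta(\pi,\rho)=\Delta(\pi',\rho)$.

*Proof.* Suppose that a $\rho$-interval $I$ has $\pi$-first element $i$ and $\pi'$-first element $j\ne i$. Exchanging $\pi$ and $\pi'$ if necessary, assume $i<_\rho j$. The two sequence pairs together show that $i$ is northwest of $j$. By Lemma 4, a south neighbour of $i$ lies in $I$ and precedes $i$ in $\pi$, a contradiction.

For last elements, use an east neighbour of $i$ in the same way. Lemma 6 completes the proof. ∎

**Proof of part (c).** Let $\mathcal R$ be a complete set with $|\mathcal R|=n!\,B_n$.

### Step 1. $\mathcal R$ consists of sequence pairs, and $\Delta$ is injective on $\mathcal R$

By Lemma 5 and counting, each member of $\mathcal R$ represents exactly one labelled diagonal tiling, and different members represent different tilings. So for each $r\in\mathcal R$, the condition $r(i,j)\in\{\mathsf W,\mathsf N\}$ defines a linear order $\rho$.

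The mirror image of $\mathcal R$ is also a minimum complete set. Hence $r(i,j)\in\{\mathsf W,\mathsf S\}$ defines a linear order $\pi$. Thus $r=r_{(\pi,\rho)}$. By Lemma 6, the diagonal tiling it represents is $\Delta(\pi,\rho)$. This completes Step 1.

By (b), it now suffices to show that no member of $\mathcal R$ has a bad box. Suppose otherwise. Among all bad boxes of all members of $\mathcal R$, choose one of minimum height $h$. Let it be the box $(a,b,c,d)$ of $\sigma=(\pi,\rho)$. Transposing all of $\mathcal R$ if necessary, assume

$$b<_\pi c,\qquad a<_\rho d.$$

We will find $\sigma'\in\mathcal R$ with $\sigma'\ne\sigma$ and $\Delta(\sigma')=\Delta(\sigma)$, contradicting Step 1. To do so, we construct a tiling in which $a,b,c,d$ meet at a point, and then open that point into a pinwheel.

### Step 2. A placement $P$ adapted to the box

Write

$$M=[b,c]_\rho=\{b,c\}\sqcup U\sqcup V,$$

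where $\pi|M$ lists first $U$, then $b,c$, then $V$. Thus $a$ is the $\pi$-last element of $U$, and $d$ is the $\pi$-first element of $V$.

Form two orders from $\rho$ by rearranging $M$, keeping the internal orders of $U$ and $V$:

$$\rho_1:\ \cdots\, b\ U\ V\ c\,\cdots,\qquad\qquad \rho_2:\ \cdots\, b\ V\ U\ c\,\cdots.$$

Label the columns of the board in the order $\rho_1$ and its rows in the order $\rho_2$. Let $P$ be the family in which rectangle $i$ consists of the cells in

$$C_i(\pi,\rho_1)\times R_i(\pi,\rho_2).$$

So $P$ takes its $x$-coordinates from $\Delta(\pi,\rho_1)$ and its $y$-coordinates from $\Delta(\pi,\rho_2)$.

The three representations $(\pi,\rho)$, $(\pi,\rho_1)$ and $(\pi,\rho_2)$ differ only on pairs with one element $u\in U$ and the other $v\in V$. On $(u,v)$, the first has value $\mathsf W$ or $\mathsf S$, the second has value $\mathsf W$, and the third has value $\mathsf S$. Lemma 6 therefore shows that $P$ is a placement and that

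$$(\pi,\rho),\ (\pi,\rho_1)\text{ and }(\pi,\rho_2)\text{ all represent }P.\tag{4}$$

Rectangle $i$ contains the cell $(i,i)$. So if $i$ precedes $j$ in both $\rho_1$ and $\rho_2$, then $j$ is neither west nor north of $i$. By Lemma 1,

$$\text{if }(\pi',\rho')\text{ represents }P,\text{ then }\rho'\text{ and }\rho\text{ can disagree only on pairs in }U\times V.\tag{5}$$

### Step 3. $P$ tiles the board

We use (2) to find a rectangle containing a given cell $(p,q)$. If $p\in U$ and $q\in V$, the cell belongs to $b$. If $p\in V$ and $q\in U$, it belongs to $c$.

In all other cases, $\rho_1$ and $\rho_2$ agree on $p,q$. Suppose first that $p\le q$ in both orders. Let $i$ be the $\pi$-first element of

$$K=[p,q]_{\rho_1}\cap[p,q]_{\rho_2}.$$

We claim that $i$ is $\pi$-first in both $[p,i]_{\rho_1}$ and $[i,q]_{\rho_2}$. By (2), the cell then belongs to $i$.

- Suppose $i\in V$. Then $K$ contains neither $b$ nor $c$, because both precede $i$ in $\pi$. This forces $p,q\in V$, and then both intervals lie in $K$.
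- Suppose $i\notin V$. An element $k\in[p,i]_{\rho_1}\setminus K$ is not in $[p,i]_{\rho_2}$. Since $i\notin V$, this requires $p\in U$ and $k\in V$, so $i\le_\pi p<_\pi k$. Likewise, an element $k\in[i,q]_{\rho_2}\setminus K$ requires $q\in U$ and $k\in V$, so $i\le_\pi q<_\pi k$.

This proves the claim. The argument did not use the relative order of $b$ and $c$ in $\pi$. We may therefore apply it after reversing $\pi$, which exchanges $U$ with $V$, $\rho_1$ with $\rho_2$, and rows with columns. It shows that if $q\le p$ in both orders, then $(p,q)$ belongs to the $\pi$-last element of $[q,p]_{\rho_1}\cap[q,p]_{\rho_2}$.

Hence $P$ is a tiling. In particular, it is tight.

Let $z$ be the point where the line between the columns $U$ and $V$ meets the line between the rows $V$ and $U$. By the description just obtained, the four cells around $z$ belong to

$$\begin{array}{c|c} b&d\\ \hline a&c\end{array}$$

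So $z$ is a corner of these four rectangles, and no side of a rectangle has $z$ in its relative interior.

### Step 4. Opening a pinwheel at $z$

For $0<\varepsilon<1$, modify $P$ as follows.

- Move east by $\varepsilon$ every vertical side contained in the ray going north from $z$.
- Move south by $\varepsilon$ every horizontal side contained in the ray going east from $z$.

Call the result $P_\varepsilon$. To see that it is a placement, consider two rectangles of $P$.

If they are disjoint, they are separated by a gap of at least $1$ in some coordinate, and they remain separated. If they share a point other than $z$, they are separated by two collinear sides through that point. These sides either both move or both stay. If they share only $z$, they are $\{a,d\}$ or $\{b,c\}$. In $P_\varepsilon$, the rectangle $a$ is still west of $d$, and $b$ is still north of $c$.

In $P_\varepsilon$, however, $b$ is no longer west of $c$, and $d$ is no longer north of $a$.

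Since $\mathcal R$ is finite and complete, some $\sigma'=(\pi',\rho')\in\mathcal R$ represents $P_\varepsilon$ for arbitrarily small $\varepsilon$. The defining inequalities are closed, so $\sigma'$ also represents $P$. Since $r_\sigma(b,c)=\mathsf W$, and since $d$ is neither west nor north of $a$ in $P_\varepsilon$, we have

$$\sigma'\ne\sigma\qquad\text{and}\qquad a<_{\rho'}d.\tag{6}$$

### Step 5. $\pi$ and $\pi'$ agree on $M$, except possibly on $\{b,c\}$

By (4) and Lemma 1, both $(\pi',\rho_1)$ and $(\pi',\rho_2)$ represent $P$. By Lemmas 9 and 6, every $\rho_1$-interval and every $\rho_2$-interval has the same first and last elements under $\pi$ as under $\pi'$.

Apply this to the intervals $\{b\}\cup U$, $\{b\}\cup V$, $U\cup\{c\}$ and $V\cup\{c\}$. It follows that in $\pi'$, both $b$ and $c$ come after all of $U$ and before all of $V$.

By (5), we have $[b,c]_{\rho'}=M$ and $\rho'|U=\rho|U$. Since all of $V$ follows all of $U$ in $\pi'$, a bad box of $(\pi'|U,\rho|U)$ would be a bad box of $\sigma'$ of height less than $h$. So there is no such box. For the same reason, $(\pi|U,\rho|U)$ has no bad box.

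Every interval of $\rho|U$ is a $\rho_1$-interval, so Lemma 7 gives $\pi|U=\pi'|U$. The same argument gives $\pi|V=\pi'|V$.

### Step 6. $\rho'=\rho$

Suppose not. By (5), the two orders disagree on some pair $(u,v)\in U\times V$. Choose such a pair for which the set

$$F=M\cap[u,v]_\pi=M\cap[u,v]_{\pi'}$$

is smallest. The two descriptions of $F$ agree by Step 5, and $F$ contains $a,b,c,d$.

By minimality, $\rho|F$ and $\rho'|F$ disagree only on $\{u,v\}$. So they differ by exchanging the adjacent elements $u$ and $v$. Both orders begin with $b$ and end with $c$. Hence this adjacent pair has an immediate predecessor $b'$ and an immediate successor $c'$ in $F$. Since $M$ is an interval of both $\rho$ and $\rho'$, the quadruple $(u,b',c',v)$ is a box of both $\sigma$ and $\sigma'$.

If $(b',c')=(b,c)$, then $F=\{u,b,c,v\}$, so $(u,v)=(a,d)$. This is impossible, because $\rho$ and $\rho'$ agree on $(a,d)$ by (6).

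Thus $(b',c')\ne(b,c)$, and the box has height less than $h$ in both $\sigma$ and $\sigma'$. The orders $\pi$ and $\pi'$ agree on $\{b',c'\}$ by Step 5, while $\rho$ and $\rho'$ disagree on $\{u,v\}$. So the box is bad in one of $\sigma$ and $\sigma'$, contradicting the choice of $h$. Hence $\rho'=\rho$.

Now $(\pi,\rho)$ and $(\pi',\rho)$ both represent the tight placement $P$. Lemma 9 gives $\Delta(\sigma)=\Delta(\sigma')$. Since $\sigma\ne\sigma'$ by (6), this contradicts Step 1.

Therefore $\mathcal R\subseteq\mathcal T_n$, and equality follows from (b). ∎

## 6. Consequences

Dividing part (b) of the Theorem by $n!$ gives an enumerative result.

**Corollary 1.** Exactly $B_n$ permutations of $[n]$ avoid both boxed $2143$ and boxed $3412$. The map $\Delta$, with $\rho$ the natural order, is a bijection from these permutations to diagonal rectangulations.

Avoidance of a single boxed pattern of length four is studied in [AKV, KQX].

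**Corollary 2.** The set $\mathcal T_n$ can be listed with polynomial delay in polynomial space. Consequently, a placement problem that is solvable in polynomial time for each fixed sequence pair is solvable in time $n!\,8^n$ times a polynomial in the input size.

*Proof.* The permutations of Corollary 1 are closed under deleting the largest entry. They are also closed under appending a new largest entry, because neither pattern ends with its maximum. So the tree that generates them by inserting successive maxima has no dead ends. The children of a node can be found in polynomial time.

Depth-first search of this tree, combined with the $n!$ labellings of each permutation, lists $\mathcal T_n$. By completeness, the best solution found over all members of $\mathcal T_n$ is optimal among all placements. ∎

An example is minimising half-perimeter wirelength for rectangles of given sizes in a given container. For each sequence pair this is a linear program. Corollary 2 lowers the exponential base obtained from [SV] from $(11+5\sqrt5)/2\approx11.09$ to $8$. By part (a), no algorithm that enumerates a complete set can achieve a smaller base.
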